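\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\RP}{\R\mathrm P}
\newcommand{\ph}{\varphi}
\newcommand{\ncr}[1]{\|#1\|_{cr}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp asymptotics for minimal Lagrangian extensions]{Sharp asymptotics for the maximal dilatation of minimal Lagrangian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

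\begin{abstract}
Let $f_\ph$ be the minimal Lagrangian extension of a quasisymmetric homeomorphism $\ph$ of the circle. Seppi proved that $\log K(f_\ph)\leq C\ncr\ph$ for a non-explicit constant $C$. We prove that
$$(1-o(1))\frac{\ncr\ph^2}{4L^2}\leq K(f_\ph)\leq (1+o(1))L^2e^{\ncr\ph},\qquad L=\log(1+\sqrt2),$$
as $\ncr\ph\to+\infty$, and that both constants are sharp. The inequality $\log K(f_\ph)\leq \ncr\ph$, whose constant cannot be lowered, holds whenever $\ncr\ph$ is large enough or small enough. For all $\ph$ we obtain $\log K(f_\ph)\leq\min\{\ncr\ph+5,\frac92\ncr\ph\}$.
\end{abstract}

\maketitle

\section{Introduction}

Every quasisymmetric homeomorphism $\ph$ of the circle is the boundary value of a quasiconformal map of the disc. Several constructions select one such map, the best known being those of Beurling--Ahlfors \cite{BA} and Douady--Earle \cite{DE}. One measures their efficiency by comparing the maximal dilatation $K$ of the extension with the \emph{cross-ratio norm}
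$$\ncr\ph=\sup_{cr(Q)=-1}\bigl|\log|cr(\ph(Q))|\bigr|~,$$
where $Q$ ranges over the symmetric quadruples of $\RP^1=\partial\Hyp^2$. The Beurling--Ahlfors extension satisfies $\log K\leq2\ncr\ph$ and $\log K\leq\ncr\ph+\log2$ (\cite{BA,Le}). A linear bound for the Douady--Earle extension is due to Hu and Muzician \cite{HM}.

\subsection*{Minimal Lagrangian extensions}

A diffeomorphism of $\Hyp^2$ is \emph{minimal Lagrangian} if it preserves the area form and has minimal graph in $\Hyp^2\times\Hyp^2$. By a theorem of Bonsante and Schlenker \cite{BS}, $\ph$ has exactly one quasiconformal minimal Lagrangian extension $f_\ph$. Seppi \cite{S1} showed that
\begin{equation}\label{eq intro}
\log K(f_\ph)\leq C\ncr\ph
\end{equation}
for some universal $C$, and in \cite{S2} he asked for the best constant. Write
$$\mathcal R(\ph)=\frac{\log K(f_\ph)}{\ncr\ph}~.$$
By extending simple earthquakes and the power functions $\psi_\alpha(x)=\operatorname{sign}(x)|x|^\alpha$ with $\alpha\geq1$, he obtained in \cite{S2}:
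\begin{equation}\label{eq known}
\frac12\leq\liminf_{\ncr\ph\to0}\mathcal R\leq\frac2\pi\leq\limsup_{\ncr\ph\to0}\mathcal R~,\qquad
\liminf_{\ncr\ph\to\infty}\mathcal R=0~,\qquad\limsup_{\ncr\ph\to\infty}\mathcal R\geq\frac{\sqrt2}2~.
\end{equation}
Estimates in the spirit of \cite{S1} were later proved for landslides by Trebeschi \cite{Tr}. For vector fields, Diaf \cite{Di} gave explicit estimates in terms of the width of a convex hull. We know of no earlier explicit value for $C$, and of no determination of the growth rate of $K(f_\ph)$.

\subsection*{Sharp asymptotics and explicit bounds}

Throughout the paper,
$$L=\log(1+\sqrt2)\approx0.88~,\qquad\text{so that}\qquad\sinh L=1~.$$
The main result gives the asymptotic size of the largest and of the smallest dilatation at a given cross-ratio norm.

\begin{thmx}\label{thm large}
As $M\to+\infty$,
$$\sup_{\ncr\ph=M}K(f_\ph)\sim L^2e^M\qquad\text{and}\qquad\inf_{\ncr\ph=M}K(f_\ph)\sim\frac{M^2}{4L^2}~.$$
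\end{thmx}

The next theorem makes \eqref{eq intro} explicit and provides an analogue of Lehtinen's inequality.

\begin{thmx}\label{thm explicit}
For every quasisymmetric homeomorphism $\ph$,
$$\log K(f_\ph)\leq\ncr\ph+5\qquad\text{and}\qquad\log K(f_\ph)\leq\frac92\ncr\ph~.$$
\end{thmx}

Both asymptotics in Theorem \ref{thm large} are realized by power functions. The supremum comes from the exponents $\alpha<1$: passing to the inverse preserves the dilatation, but changes the cross-ratio norm.

\begin{thmx}\label{thm power}
For every $\alpha>0$, $\ncr{\psi_\alpha}=2\,|\log\sinh(\alpha L)|$.
\end{thmx}

For $\alpha\geq1$ this confirms an expectation stated in \cite[Section 4]{S2} on numerical evidence. Finally, we narrow the two intervals that \eqref{eq known} gives near the identity.

\begin{thmx}\label{thm small}
We have
$$\liminf_{\ncr\ph\to0}\mathcal R(\ph)\leq\frac1{\pi-2\log2}\qquad\text{and}\qquad\frac1{\sqrt2\,L}\leq\limsup_{\ncr\ph\to0}\mathcal R(\ph)\leq\frac3\pi~.$$
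\end{thmx}
\noindent The three numbers are approximately $0.570$, $0.802$ and $0.955$.

\subsection*{Consequences for the optimal constant}

\begin{corx}\label{cor optimal}
We have $\limsup_{\ncr\ph\to\infty}\mathcal R(\ph)=1$, and the best constant in \eqref{eq intro} lies in $[1,9/2]$. Moreover, there are $0<M_0<M_1$ such that
$$\log K(f_\ph)\leq\ncr\ph\qquad\text{whenever}\qquad\ncr\ph\notin[M_0,M_1]~.$$
\end{corx}

We expect the best constant in \eqref{eq intro} to be exactly $1$, but we have not been able to treat the intermediate range $[M_0,M_1]$.

\subsection*{Discussion of the methods}

Theorem \ref{thm explicit} rests on the following sharp inequality (Proposition \ref{prop two point}), which shows that the maximal dilatation is visible at every scale $D>0$:
$$\sqrt{K(f_\ph)}\,\sinh\frac D2\leq\sup_{d(p,q)=D}\sinh\frac{d(f_\ph(p),f_\ph(q))}2~.$$
It is proved by a minimum principle for a function of two points, a method familiar from \cite{AC,Br}. The right-hand side is then estimated using the maximal surface of \cite{BS}. The use of planes disjoint from its convex hull is taken from \cite{S1}, but the inequality above and Yau's gradient estimate replace the Schauder estimates of that paper.

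For Theorem \ref{thm large} we work in the flat coordinates of the Hopf differential, as in the study of harmonic maps of high energy by Wolf \cite{Wo} and Minsky \cite{Mi}. There the inverse square root of the pointwise dilatation is a supersolution of a linear equation with constant coefficients. We bound its integral over long rectangles in terms of $\ncr\ph$, and carry this bound to the point of largest dilatation by a second minimum principle.

\subsection*{Organization of the paper}

Section \ref{sec prel} sets up the notation and locates the images of half-planes. Theorem \ref{thm power} is proved in Section \ref{sec power}, Theorem \ref{thm explicit} in Section \ref{sec explicit}, Theorem \ref{thm large} in Section \ref{sec large} and Theorem \ref{thm small} in Section \ref{sec small}. Section \ref{sec concl} deduces Corollary \ref{cor optimal}.

\section{Preliminaries}\label{sec prel}

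Given a quasisymmetric homeomorphism $\ph$, we write $f=f_\ph$, $K=K(f)$ and $M=\ncr\ph$, and define $L_\pm$ by
$$\sinh L_\pm=e^{\pm M/2}~.$$
The hyperbolic distance is denoted by $d$.

\subsection*{Cross-ratios and half-planes}

Let $Q=(x_1,x_2,x_3,x_4)$ be cyclically ordered, and let $H,H'$ be the closed half-planes with ideal arcs $[x_1,x_2]$ and $[x_3,x_4]$. Then
\begin{equation}\label{eq cr}
cr(Q)=\frac{(x_4-x_1)(x_3-x_2)}{(x_2-x_1)(x_3-x_4)}=-\sinh^2\frac{d(H,H')}2~,
\end{equation}
as one checks on $Q=(-1,1,x,-x)$. Thus $Q$ is symmetric exactly when $d(H,H')=2L$. A cyclic shift of $Q$ inverts $cr(Q)$. We denote by $\ph H$ the half-plane whose ideal arc is the image of the ideal arc of $H$.

\begin{lemma}\label{lemma cr}
If $d(H,H')\leq2L$, then $d(\ph H,\ph H')\leq2L_+$. If $d(H,H')\geq2nL$ for an integer $n\geq1$, then $d(\ph H,\ph H')\geq2nL_-$.
\end{lemma}
\begin{proof}
When $d(H,H')=2L$, Equation \eqref{eq cr} gives $2L_-\leq d(\ph H,\ph H')\leq2L_+$. The first claim follows by shrinking the half-planes. For the second, take $n+1$ geodesics orthogonal to the shortest segment from $H$ to $H'$, spaced $2L$ apart. A path from $\ph H$ to $\ph H'$ meets all of their images.
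\end{proof}

\subsection*{Minimal Lagrangian maps and their frames}

The following description is standard (\cite{La,KS}). One has $f^*g_{\Hyp^2}=g_{\Hyp^2}(b\cdot,b\cdot)$ for a positive self-adjoint Codazzi tensor $b$ with $\det b=1$. In particular $f$ is $\sqrt K$-bi-Lipschitz. Let $\Sigma$ be $\Hyp^2$ endowed with the complete metric $g=g_{\Hyp^2}(\frac{1+b}2\cdot,\frac{1+b}2\cdot)$. The tensor $B=(b-1)(b+1)^{-1}$ is self-adjoint, traceless and Codazzi for $g$. Hence it is divergence-free, and $g(B\cdot,\cdot)$ is the real part of a holomorphic quadratic differential. If $\pm\lambda$ are its eigenvalues, $\lambda\geq0$, then $g$ has curvature $-1+\lambda^2\in[-1,0]$, and
\begin{equation}\label{eq K}
\sqrt K=\frac{1+\Lambda}{1-\Lambda}~,\qquad\text{where }\Lambda=\sup\lambda~.
\end{equation}

Consider $\pi_1=\mathrm{id}$ and $\pi_2=f$ as maps $\Sigma\to\Hyp^2$. The bundle maps $d\pi_j\circ(1+(-1)^jB)^{-1}$ are isometric and, by the Codazzi equation, preserve the Levi-Civita connections. Use the disc model, and write
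$$[a,c]=\begin{pmatrix}a&c\\ \bar c&\bar a\end{pmatrix}~,\qquad \mathrm{SU}(1,1)=\{[a,c]:|a|^2-|c|^2=1\}~.$$
A positive orthonormal frame field on $\Sigma$ is sent by these bundle maps to two frame fields of $\Hyp^2$. They lift to maps $F_1,F_2:\Sigma\to\mathrm{SU}(1,1)$ with $F_j\cdot0=\pi_j$. Rotating the frame by $\theta$ multiplies both $F_j$ on the right by $[e^{i\theta/2},0]$.

The frame identifies tangent vectors with complex numbers, so that $B\zeta=\mu\bar\zeta$ with $|\mu|=\lambda$. If the frame is parallel along a curve with velocity $\zeta$, then
\begin{equation}\label{eq frame}
\dot F_j=\tfrac12F_j\,[0,\zeta_j]~,\qquad\zeta_j=\zeta+(-1)^j\mu\bar\zeta~.
\end{equation}

\subsection*{The maximal surface}

Identify $\R^{2,2}$ with the space of all matrices $[a,c]$, with quadratic form $|c|^2-|a|^2$. Then $\mathrm{SU}(1,1)$ is Anti-de Sitter space. Set
$$\sigma=F_2\,[i,0]\,F_1^{-1}~,\qquad N=F_2F_1^{-1}~.$$
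Equation \eqref{eq frame} gives $d\sigma(\zeta)=F_2[0,-i\zeta]F_1^{-1}$ and $dN(\zeta)=d\sigma(iB\zeta)$. So $\sigma$ is an isometric immersion of $\Sigma$ with unit normal $N$ and zero mean curvature. Its normal geodesic at $p$ consists of the isometries sending $p$ to $f(p)$. In other words, $\sigma$ is the maximal surface associated to $f$ in \cite{BS}; see \cite{BSe} for this matrix model.

For $X\in\R^{2,2}$, put $\rho=-\langle X,\sigma\rangle$ and $\tau=-\langle X,N\rangle$. The formulas above give
\begin{equation}\label{eq rho}
F_2^{-1}XF_1=[\tau+i\rho,c]\ \text{ with }\ |c|=|\nabla\rho|~,\qquad|\nabla\tau|=\lambda|\nabla\rho|~,\qquad\Delta\rho=2\rho~.
\end{equation}
We will use the following known results.

\begin{theorem}[\cite{BS}]\label{thm BS}
For $p,q\in\Sigma$ one has $-\langle\sigma(p),\sigma(q)\rangle\geq1$. The boundary at infinity of $\sigma(\Sigma)$ is the graph of $\ph$. That is, it is represented by the null matrices $X$ with kernel $\xi\in\partial\Hyp^2$ and image $\ph(\xi)$, whose sign can be chosen so that $-\langle X,\sigma\rangle>0$ on $\Sigma$. The surface lies in the convex hull $\mathcal C$ of this boundary.
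\end{theorem}

The \emph{width} $w<\pi/2$ is the supremum of the lengths of timelike paths in $\mathcal C$.

\begin{theorem}[\cite{S1}]\label{thm S1}
One has $\tan w\leq\sinh(M/2)$. Moreover, there is a universal constant $C_0$ such that $1-\lambda(q)\leq e^{C_0d_g(p,q)}(1-\lambda(p))$ for all $p,q\in\Sigma$.
\end{theorem}
\noindent The proof of the second statement in \cite{S1} builds on unpublished work of Bonsante, Schlenker and Wolf.

\subsection*{Images of half-planes}

For $s>0$, define $s^*>0$ by $\sinh s\,\sinh s^*=1$, that is, $s^*=\log\coth(s/2)$.

\begin{lemma}\label{lemma half}
If the half-plane $H$ contains the ball of radius $s$ about $p$, then $d(f(p),\ph H)\leq s^*$. The same holds for $f^{-1}$ and $\ph^{-1}$.
\end{lemma}
\begin{proof}
Fix $\xi\in\partial\Hyp^2$ and let $X$ be as in Theorem \ref{thm BS}. Then $\rho>0$, and $|\nabla\rho|^2=\rho^2+\tau^2$ by \eqref{eq rho}. We claim that $|\tau|\leq\rho$. Suppose that $|\tau|-\rho=\epsilon>0$ at some point, and follow the flow of $-\nabla\rho/|\nabla\rho|$, which exists for all time by completeness. Since $|\nabla\tau|\leq|\nabla\rho|$, the function $|\tau|-\rho$ does not decrease. Hence $|\nabla\rho|\geq\epsilon$ along the flow line and $\rho$ becomes negative, a contradiction.

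The null matrix $[a,c]=F_2^{-1}XF_1$ has kernel $F_1^{-1}\xi=-c/a$ and image $F_2^{-1}\ph(\xi)=c/\bar a$. The quotient $-a/\bar a$ of these two points has real part $(\rho^2-\tau^2)/|a|^2\geq0$. Therefore $F_2(p)^{-1}\circ\ph\circ F_1(p)$ moves each point of the unit circle by an angle at most $\pi/2$.

A geodesic at distance $s$ is seen under the angle $2\theta(s)$, where $\cot\theta(s)=\sinh s$. Note that $\theta(s)+\theta(s^*)=\pi/2$. The complement of $H$ is seen from $p$ under an angle at most $2\theta(s)$. So the complement of $\ph H$ is seen from $f(p)$ under an angle at most $2\theta(s)+\pi$, and $\ph H$ under an angle at least $2\theta(s^*)$. This proves the claim for $f$, and the argument is symmetric.
\end{proof}

\section{The cross-ratio norm of power functions}\label{sec power}

By \cite[Section 4]{S2} and invariance of the dilatation under inversion,
\begin{equation}\label{eq K power}
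K(f_{\psi_\alpha})=\max\{\alpha^2,\alpha^{-2}\}~.
\end{equation}

\begin{lemma}\label{lemma power}
If $\alpha\geq1$, then $d(\psi_\alpha H,\psi_\alpha H')\leq\alpha\,d(H,H')$ for all half-planes $H,H'$.
\end{lemma}
\begin{proof}
Regard $\delta=d(H,H')>0$ as a function of the quadruple $Q$. The maps $\psi_{e^t}$ form the flow of the vector field $V=x\log|x|\,\partial_x$. This field is continuous on $\RP^1$ and invariant under $x\mapsto-1/x$. It suffices to show that the derivative $\dot\delta$ of $\delta$ along $V$ satisfies $\dot\delta\leq\delta$. To do so, we maximize $\dot\delta$ over a $\mathrm{PSL}_2(\R)$-orbit of quadruples.

\emph{A positive supremum is attained.} Moving $Q$ by $A$ amounts to fixing $Q$ and pulling back $V$. Up to a M\"obius vector field, which does not affect $\dot\delta$, the pull-back is
$$\frac{(x-a)(x-a')}{a-a'}\log\left|\frac{x-a}{x-a'}\right|\partial_x~,\qquad a=A^{-1}(0),\quad a'=A^{-1}(\infty)~,$$
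in any affine coordinate where $a,a'$ are finite. As $a,a'\to x_0$, this converges pointwise to the M\"obius field $(x_0-x)\partial_x$. (At $x=x_0$, its absolute value is at most $|x_0-a|^{1/2}|x_0-a'|^{1/2}$.) So $\dot\delta$ is a continuous function of $(a,a')\in\RP^1\times\RP^1$ which vanishes on the diagonal. We may thus assume that $Q$ maximizes $\dot\delta$ on its orbit.

\emph{The critical point equations.} If some $x_i$ were $0$, the translation $x\mapsto x+t$ would change $\dot\delta$ by $(\partial_i\delta)\,t\log|t|+O(t)$, with $\partial_i\delta\neq0$. This contradicts maximality. By symmetry no $x_i$ is $\infty$. Put
$$\Pi(x)=\prod_i(x-x_i)~,\qquad T(h)=\sum_i\frac{h(x_i)}{\Pi'(x_i)}~.$$
Since $\partial_i\log|cr|=(x_1-x_3)(x_4-x_2)/\Pi'(x_i)$, the derivative of $\delta$ along $h\partial_x$ is a fixed nonzero multiple of $T(h)$. Also, $T$ vanishes on quadratic polynomials. By criticality, $T$ vanishes on the brackets of $V$ with $\partial_x$ and $x^2\partial_x$. This means
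\begin{equation}\label{eq critical}
T(\log|x|)=T(x^2\log|x|)=0~.
\end{equation}

\emph{Solving the equations.} Suppose that at most one of the $x_i$ is negative. Let $P=x^2-x_i^2$ if $x_i<0$, and $P=1$ if there is no such point. Then $P/\Pi$ has constant sign on $(-\infty,0)$. But partial fractions and \eqref{eq critical} give $\int_{-\infty}^0P/\Pi=T(P\log|x|)=0$, a contradiction. The same argument applies to the positive half-line. So the four points are $y_1>y_2>0$ and $-z_1<-z_2<0$.

Let $k=T(x\log|x|)$. Evaluating $T$ on $(x-x_i)(x-x_j)\log|x|$ for three choices of the pair $x_i,x_j$ gives
$$\frac{\log(y_1/y_2)}{y_1-y_2}=k(z_1+z_2)~,\quad\frac{\log(z_1/z_2)}{z_1-z_2}=k(y_1+y_2)~,\quad\frac{\log(y_1/z_1)}{y_1+z_1}=k(z_2-y_2)~.$$
In particular $k>0$. The function $\frac{t+1}{t-1}\log t$ is strictly increasing for $t>1$, so the first two equations give $y_1/y_2=z_1/z_2$. The two sides of the third then have opposite signs, unless $z_i=y_i$.

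Hence $Q$ consists of the points $\pm y_1,\pm y_2$. Either the half-planes are $\{|z|\leq y_2\}$ and $\{|z|\geq y_1\}$, and then $\dot\delta=\delta=\log(y_1/y_2)$; or $Q$ is a cyclic shift of this configuration, and then $\dot\delta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm power}]
Let $Q$ be symmetric. If $\alpha\geq1$, Lemma \ref{lemma power} gives $|cr(\psi_\alpha Q)|\leq\sinh^2(\alpha L)$. If $\alpha\leq1$, the lemma applied to $\psi_{1/\alpha}$ gives $|cr(\psi_\alpha Q)|\geq\sinh^2(\alpha L)$. Applying this also to the cyclic shift of $Q$, we get $\ncr{\psi_\alpha}\leq2|\log\sinh(\alpha L)|$. The half-planes $\{|z|\leq e^{-L}\}$ and $\{|z|\geq e^L\}$ give equality.
\end{proof}

\section{Explicit upper bounds}\label{sec explicit}

For $p,q\in\Sigma$, write $d_j=d(\pi_j(p),\pi_j(q))$ and $F_j(p)^{-1}F_j(q)=[a_j,c_j]$. Then $|a_j|=\cosh(d_j/2)$ and $|c_j|=\sinh(d_j/2)$.

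\subsection*{A minimum principle for pairs of points}

\begin{prop}\label{prop two point}
For every $D>0$,
$$\sqrt K\,\sinh\frac D2\leq\sup_{d_1=D}\sinh\frac{d_2}2~.$$
\end{prop}

For $\kappa\in\R$, set $Z_\kappa=\kappa c_1-c_2$. A change of frames multiplies $c_1$ and $c_2$ by the same phase, so $|Z_\kappa|$ is a well-defined function on $\Sigma\times\Sigma$. Given a unit tangent vector $Y=(\zeta,\zeta')$ at $(p,q)$, let $Y^*=(i\zeta,-i\zeta')$ and
$$\mathcal L_Y\Phi=\Hess\Phi(Y,Y)+\Hess\Phi(Y^*,Y^*)~.$$

\begin{lemma}\label{lemma super}
At every point where $Z_\kappa\neq0$, there is a unit vector $Y$ such that $\mathcal L_Y|Z_\kappa|\leq2|Z_\kappa|$.
\end{lemma}
\begin{proof}
Use frames which are parallel along the geodesics issuing from $p$ and from $q$, and let primes denote values at $q$. Along a geodesic with velocity $\zeta$, Equation \eqref{eq frame} gives
$$\ddot F_j=\tfrac14|\zeta_j|^2F_j+\tfrac12(-1)^jF_j\,[0,(\nabla_\zeta B)\zeta]~.$$
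As $B$ is divergence-free, the sum of these expressions for $\zeta$ and $i\zeta$ is $\frac12(1+\lambda^2)|\zeta|^2F_j$. The same holds for $F_j^{-1}$, since inversion is the restriction of a linear map.

The mixed term in the second derivative of $[a_j,c_j]$ along $Y$ is $-\frac12[0,\zeta_j][a_j,c_j][0,\zeta_j']$. Its upper right entry is $-\frac12\zeta_j\zeta_j'\bar c_j$. Replacing $Y$ by $Y^*$ changes the signs of $\mu$ and $\mu'$ in the product $\zeta_j\zeta_j'$. Hence
$$\mathcal L_Yc_j=\frac{(1+\lambda^2)|\zeta|^2+(1+\lambda'^2)|\zeta'|^2}2\,c_j-\bigl(\zeta\zeta'+\mu\mu'\,\overline{\zeta\zeta'}\bigr)\,\bar c_j~.$$
The two coefficients are independent of $j$ and have modulus at most $1$. Since $\kappa$ is real, it follows that $|\mathcal L_YZ_\kappa|\leq2|Z_\kappa|$.

Now choose $Y$ so that $d\arg Z_\kappa$ vanishes on $Y$ and $Y^*$. These are two real linear conditions in dimension four. Then $\mathcal L_Y|Z_\kappa|=\re(\bar Z_\kappa\mathcal L_YZ_\kappa)/|Z_\kappa|\leq2|Z_\kappa|$.
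\end{proof}

\begin{proof}[Proof of Proposition \ref{prop two point}]
Let $\kappa_0=\sup_{d_1=D}|c_2|/|c_1|$ and $\mathcal U=\{0<d_1<D\}$. We must show that $\kappa_0\geq\sqrt K$.

\emph{A barrier.} The distance $r=d_g(p,q)$ satisfies $d_1/2\leq r\leq\sqrt Kd_1$. Set $A=\max\{1,\sqrt KD\}$ and $\chi=\sinh(Ar)$. Choose $C$ so that $\chi/C\leq|c_1|\leq C\chi$ on $\overline{\mathcal U}$.

Identify $T_p\Sigma$ with $T_q\Sigma$ by parallel transport along the geodesic between them. Then $dr(Y)$ is the tangential component of $\zeta'-\zeta$. Since the curvature is nonpositive, the second variation formula gives $\Hess r(Y,Y)\geq|(\zeta'-\zeta)^\perp|^2/r$. On $\mathcal U$ we have $A\geq\max\{1,r\}$, so $\Hess\chi(Y,Y)\geq\chi|\zeta'-\zeta|^2$. Hence, for every unit $Y$,
\begin{equation}\label{eq barrier}
\mathcal L_Y\chi\geq\chi\left(|\zeta'-\zeta|^2+|\zeta'+\zeta|^2\right)=2\chi~.
\end{equation}

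\emph{Comparison.} We claim that if $\kappa>\kappa_0$ and $Z_\kappa$ has no zero in $\mathcal U$, then
\begin{equation}\label{eq comparison}
\Phi:=|Z_\kappa|-\frac{\kappa-\kappa_0}C\,\chi\geq0\quad\text{on }\mathcal U~.
\end{equation}
Indeed, $\Phi$ is bounded, vanishes on the diagonal, and is nonnegative where $d_1=D$. The function $\eta(p)=(1+d_g(p_0,p)^2)^{1/2}$ is proper on $\overline{\mathcal U}$, and $\mathcal L_Y\eta=|\zeta|^2\Delta\eta\leq3$ by Laplacian comparison. Suppose that $\Phi$ takes a value $-2m<0$. For small $\epsilon>0$, the function $\Phi+\epsilon\eta$ attains its minimum at a point of $\mathcal U$ where $\Phi\leq-m$. There, Lemma \ref{lemma super} and \eqref{eq barrier} give
$$0\leq\mathcal L_Y(\Phi+\epsilon\eta)\leq-2m+3\epsilon~,$$
which is false for small $\epsilon$. This proves the claim.

\emph{Continuity in $\kappa$.} The set of $\kappa\in(\kappa_0,+\infty)$ for which \eqref{eq comparison} holds is closed in that interval. By the claim, it contains all large $\kappa$, since $|c_2|/|c_1|$ is bounded on $\mathcal U$. It is also open, by the claim and the bound $|Z_\kappa-Z_{\kappa'}|\leq C|\kappa-\kappa'|\chi$. So \eqref{eq comparison} holds for every $\kappa>\kappa_0$.

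If $\kappa_0<\sqrt K$, then by \eqref{eq K} there is a point $p$ at which $\kappa=(1+\lambda)/(1-\lambda)>\kappa_0$. Let $q=\exp_p(t\zeta)$, where $\zeta$ is a unit vector with $B\zeta=\lambda\zeta$. By \eqref{eq frame}, $c_j=\frac t2(1+(-1)^j\lambda)\zeta+O(t^2)$. Thus $Z_\kappa=O(t^2)$, which contradicts \eqref{eq comparison}.
\end{proof}

\subsection*{The additive bound}

\begin{proof}[Proof of Theorem \ref{thm explicit}, first inequality]
Let $s=L/2$. We claim that $d_2\leq2L_++2s^*$ whenever $d_1=L$. We may assume $d_2>2s^*$. Consider the perpendiculars to the segment $[f(p),f(q)]$ at distance $s^*$ from its ends. They bound half-planes $\ph H\ni f(p)$ and $\ph H'\ni f(q)$ at distance $d_2-2s^*$ from each other. By Lemma \ref{lemma half} for $f^{-1}$, we have $d(p,H)\leq s$ and $d(q,H')\leq s$. So $d(H,H')\leq2L$, and Lemma \ref{lemma cr} proves the claim.

Since $\cosh L_+\leq\sqrt2\,e^{M/2}$, Proposition \ref{prop two point} with $D=L$ gives
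$$\sqrt K\leq\frac{\sinh(L_++s^*)}{\sinh s}\leq\frac{\cosh s+\sqrt2}{\sinh^2s}\,e^{M/2}~.$$
Here $\sinh^2s=(\sqrt2-1)/2$, so the constant equals $12.13\ldots<e^{5/2}=12.18\ldots$
\end{proof}

\subsection*{The linear bound}

The next lemma follows from Yau's method \cite{Y1}. We include the argument in order to have the constant.

\begin{lemma}\label{lemma yau}
If $\rho>0$ and $\Delta\rho=2\rho$ on $\Sigma$, then $|\nabla\rho|\leq2\rho$.
\end{lemma}
\begin{proof}
Put $\ell=\log\rho$ and $E=|\nabla\ell|^2$, so that $\Delta\ell=2-E$. The function $E$ is bounded, by the local gradient estimate of \cite{CY} applied to the positive harmonic function $\rho\cos(\sqrt2t)$ on $\Sigma\times(-1,1)$. Let $E_0>0$ be its supremum. The Omori--Yau principle gives a sequence along which $E\to E_0$, $\nabla E\to0$ and $\limsup\Delta E\leq0$. Along it $\Hess\ell(\nabla\ell,\cdot)\to0$, so $|\Hess\ell|^2\to(2-E_0)^2$. Bochner's inequality
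$$\tfrac12\Delta E\geq|\Hess\ell|^2-\langle\nabla\ell,\nabla E\rangle-E$$
then yields $(2-E_0)^2\leq E_0$. Hence $E_0\leq4$.
\end{proof}

\begin{prop}\label{prop width}
One has $\tanh(\frac18\log K)\leq2\sin(w/2)$.
\end{prop}
\begin{proof}
Fix $p,q\in\Sigma$ and $\omega\in(w/2,\pi/2)$. By the definition of $\sigma$,
$$1\leq-\langle\sigma(p),\sigma(q)\rangle=\re(a_1\bar a_2+c_1\bar c_2)\leq\cosh\frac{d_1+d_2}2~.$$
So $\sigma(p)+\sigma(q)=2k\,m$, where $m\in\mathcal C$, $\langle m,m\rangle=-1$ and $0<k\leq\cosh\frac{d_1+d_2}4$.

We first find a plane disjoint from $\mathcal C$ and close to $m$. In the affine chart $\{m+Y:Y\perp m\}$, the set $\mathcal C$ is compact and convex by Theorem \ref{thm BS}, and it contains $Y=0$. It cannot meet both components of $\{-\langle Y,Y\rangle\geq\tan^2\omega\}$, since it would then contain a timelike path of length at least $2\omega$. The components are closed and convex. Hence there is a linear form $-\langle\cdot,e\rangle$ on $m^\perp$ whose infimum on one of them exceeds its maximum on $\mathcal C$. This infimum is positive, so $e$ is timelike. If we normalize $e$ to be a unit vector, the infimum is $\tan\omega$.

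Set $X=m\sin\omega-e\cos\omega\in\mathrm{SU}(1,1)$. Then $\rho=-\langle X,\sigma\rangle$ is positive on $\Sigma$, and $\rho(p)+\rho(q)=2k\sin\omega$. By \eqref{eq rho} and Lemma \ref{lemma yau}, the isometry $X$ satisfies
$$d(f(z),X(z))=2\arsinh|\nabla\rho(z)|\leq2\arsinh(2\rho(z))$$
for all $z$. By the triangle inequality and concavity, $d_2-d_1\leq4\arsinh(2k\sin\omega)$. Letting $\omega\to w/2$, we find
$$2\sin\frac w2\geq\frac{\sinh\frac{d_2-d_1}4}{\cosh\frac{d_1+d_2}4}=\frac{\sinh\frac{d_2}2-\sinh\frac{d_1}2}{1+\cosh\frac{d_1+d_2}2}~.$$
The right-hand side increases with $d_2$. By Proposition \ref{prop two point}, we may therefore substitute $\sinh(d_1/2)=K^{-1/4}$ and $\sinh(d_2/2)=K^{1/4}$. The result is $(K^{1/4}-1)/(K^{1/4}+1)=\tanh(\frac18\log K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm explicit}, second inequality]
If $M\geq10/7$, then $M+5\leq9M/2$. Otherwise let $x=M/2\leq5/7$. Theorem \ref{thm S1} gives $\cos w\geq\sech x$, so
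$$2\sin\frac w2\leq\sqrt{2-2\sech x}=\tanh x\,\sqrt{1+\tanh^2(x/2)}\leq\tanh x+\frac{x^3}8~.$$
In this range $x^2<0.52<\sech^2(9x/8)$. The last expression is thus at most $\tanh x+\frac x8\sech^2(9x/8)\leq\tanh(9x/8)$. Proposition \ref{prop width} gives $\log K\leq9x$.
\end{proof}

\section{Homeomorphisms of large cross-ratio norm}\label{sec large}

\subsection*{Flat coordinates}

On $\Sigma^*=\{\lambda>0\}$, put $u=-\frac12\log\lambda>0$. Use the natural coordinates of the quadratic differential, in which $g(B\cdot,\cdot)=\frac14(dy^2-dx^2)$ and $g=\frac14e^{2u}(dx^2+dy^2)$. Then
\begin{equation}\label{eq flat}
\pi_1^*g_{\Hyp^2}=\cosh^2\!u\,dx^2+\sinh^2\!u\,dy^2~,\qquad\pi_2^*g_{\Hyp^2}=\sinh^2\!u\,dx^2+\cosh^2\!u\,dy^2~.
\end{equation}
In this section $\nabla$ and $\Delta$ are Euclidean. The curvature equation reads $\Delta u=\sinh u\cosh u$. Therefore $v=\tanh u=(1-\lambda)/(1+\lambda)$ satisfies
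\begin{equation}\label{eq v}
\Delta v\leq v~,\qquad\inf v=K^{-1/2}~.
\end{equation}
Where $u\leq1$, the flat metric is uniformly comparable to $g$. So Theorem \ref{thm S1} gives a universal constant $C_1$ such that
\begin{equation}\label{eq harnack}
|\nabla u|\leq C_1u\qquad\text{wherever }u\leq1~.
\end{equation}

A \emph{rectangle} $R$ of size $(W,h)$ is a map $[-W,W]\times[-h,h]\to\Sigma^*$ which is locally inverse to natural coordinates. It need not be injective. We write $I(R)=\iint_Rv\,dx\,dy$.

\subsection*{An estimate for long rectangles}

We use two elementary facts from hyperbolic geometry.

First, the length of a curve of total absolute curvature $\epsilon\leq1$ exceeds the distance between its endpoints by at most $\epsilon$. Indeed, let $\theta\geq0$ be the angle between the curve and the radial direction from its initial point, and let $k_g$ be its geodesic curvature. Then $\theta'\leq|k_g|-\sin\theta$. So $\theta\leq\epsilon$ and $\int(1-\cos\theta)\leq\int\sin\theta\leq\epsilon$.

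Second, consider two half-planes at distance $\delta>0$, and let $o$ be the midpoint of the shortest segment between them. Let $t_\pm(P)$ be the signed distances from a point $P$ to their boundaries, positive outside the respective half-plane. In the hyperboloid model one finds
\begin{equation}\label{eq two lines}
\sinh t_+(P)+\sinh t_-(P)=2\sinh(\delta/2)\cosh d(P,o)~.
\end{equation}

\begin{lemma}\label{lemma rectangle}
For every $\epsilon\in(0,1)$ there is $W\geq1$, independent of $\ph$, with the following property. Let $R$ be a rectangle of size $(W,h)$ with $h\geq1$ and $I(R)\leq1/W$. Then $R$ extends to a rectangle of size $(W+1,h+1)$. If moreover $I(R)=1/W$, then
$$I(R)\geq(1-\epsilon)\,4W\frac{L_-}L\sinh h~.$$
\end{lemma}
\begin{proof}
All error terms refer to $W\to+\infty$ and are uniform in $\ph$, $R$ and $h$.

Let $z\in R$ be a point where $u\leq1/2$. By \eqref{eq harnack}, $v$ is comparable to $u(z)$ on a quarter-disc of fixed radius in $R$. Hence $u(z)=O(1/W)$. Such points exist because $I(R)$ is small, so by connectedness $u=O(1/W)$ on all of $R$. The extension of $R$ now follows from \eqref{eq harnack} and the completeness of $g$. Comparing a segment with an adjacent strip of width $1$, we also get
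\begin{equation}\label{eq segments}
\int(u+|\nabla u|)=O(1/W)\quad\text{on every horizontal or vertical segment of }R~.
\end{equation}

\emph{The source.} By \eqref{eq flat}, the $\pi_1$-image of a horizontal segment has total absolute curvature $\int|u_y|\,dx$. So the points $\pi_1(\pm W,0)$ are at distance at least $2W-1$. The $\pi_1$-images of the two vertical sides have length at most $1$.

Let $s=\sqrt W$. Take the perpendiculars to the segment joining $\pi_1(\pm W,0)$, at distance $s+1$ from its ends. They bound disjoint half-planes $H_\pm$, which contain the balls of radius $s$ about all the points $\pi_1(\pm W,y)$. As $d(H_-,H_+)\geq2W-2s-3$, Lemma \ref{lemma cr} gives
\begin{equation}\label{eq delta}
\delta:=d(\ph H_-,\ph H_+)\geq(1-o(1))\,2WL_-/L~.
\end{equation}

\emph{The target.} By Lemma \ref{lemma half}, the point $\pi_2(\pm W,y)$ lies within $s^*=O(e^{-\sqrt W})$ of $\ph H_\pm$. The $\pi_2$-image of the horizontal segment at height $y$ has length
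$$\ell(y)=\int_{-W}^W\sinh u(x,y)\,dx=O(1/W)~.$$
Apply \eqref{eq two lines} to $\ph H_\pm$ and $P_y=\pi_2(0,y)$. The numbers $t_+$, $t_-$ and $t_++t_-$ are all at most $\ell(y)+2s^*$. The last one is positive, so $t_\pm=o(1)$. Thus
$$\delta\cosh d(P_y,o)\leq2\sinh\frac{t_++t_-}2\cosh\frac{t_+-t_-}2\leq(1+o(1))(\ell(y)+2s^*)~.$$
The $\pi_2$-image of a vertical segment has total absolute curvature $\int|u_x|\,dy$. By \eqref{eq segments}, $d(P_y,P_{-y})\geq2y-o(1)$ for $0\leq y\leq h$. The triangle inequality and the convexity of $\cosh$ now give
$$2\delta\cosh y\leq(1+o(1))\bigl(\ell(y)+\ell(-y)+4s^*\bigr)~.$$
Integrate this over $[h',h]$, where $h'=\max\{0,h-W\}$. We have $\sinh h'\leq e^{-W}\sinh h$ and $\sinh u=(1+o(1))v$. If $I(R)=1/W$, we also have $Ws^*=o(I(R))$. We obtain $2\delta\sinh h\leq(1+o(1))I(R)$, and \eqref{eq delta} finishes the proof.
\end{proof}

The estimate propagates to rectangles whose integral is much smaller than $1/W$.

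\begin{lemma}\label{lemma propagate}
Let $\epsilon$ and $W$ be as in Lemma \ref{lemma rectangle}. Every rectangle $R$ of size $(W,h)$ with $h>1$ and $I(R)<1/W$ satisfies
$$I(R)\geq J(h):=(1-\epsilon)\,4W\frac{L_-}L\cdot e\sinh(h-1)~.$$
\end{lemma}
\begin{proof}
Parametrize by $x$ the maximal horizontal trajectory through the center of $R$. Let $\Omega$ be the set of pairs $(x,h)$, $h>1$, such that the point of parameter $x$ is the center of a rectangle of size $(W,h)$ with integral $I(x,h)<1/W$.

By the extension statement of Lemma \ref{lemma rectangle}, $\Omega$ is open, and $I$ is defined and smooth near its closure in $\R^2$. At each boundary point, either $h=1$ or $I=1/W$. Since $e\sinh(h-1)\leq\sinh h$, we have $I\geq J$ on $\partial\Omega$. By \eqref{eq v}, $h\leq\sqrt K$ on $\Omega$, and
$$(\partial_x^2+\partial_h^2)I=\iint\Delta v\leq I~.$$
Both $J$ and $\cosh x$ solve the corresponding equation. For $t>0$, the function $I-J+t\cosh x$ tends to $+\infty$ at infinity in $\overline\Omega$ and has no negative interior minimum. It is therefore nonnegative. Let $t\to0$.
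\end{proof}

\subsection*{Comparison when $\ncr\ph\to+\infty$}

\begin{proof}[Proof of Theorem \ref{thm large}]
\emph{Examples.} By Theorem \ref{thm power} and \eqref{eq K power}, the power functions with $\alpha=L_-/L$ and $\alpha=L_+/L$ have cross-ratio norm $M$. Their extensions have dilatation
$$\frac{L^2}{L_-^2}\sim L^2e^M\qquad\text{and}\qquad\frac{L_+^2}{L^2}\sim\frac{M^2}{4L^2}~.$$

\emph{Lower bound on $K$.} Let $d(H,H')=2L$ and $s=K^{-1/2}$. Apply Lemma \ref{lemma half} to the points of the common perpendicular which lie at depth $s$ in $H$ and in $H'$. Since $f$ is $\sqrt K$-Lipschitz,
$$d(\ph H,\ph H')\leq\sqrt K(2L+2s)+2s^*~.$$
Using \eqref{eq cr} and $s^*\leq\log(1+2/s)$, we get
$$M\leq2L\sqrt K+2\log\bigl(\sqrt K+\tfrac12\bigr)+2~.$$
Hence $K\geq(1-o(1))M^2/(4L^2)$.

\emph{Upper bound on $K$.} Take any sequence of homeomorphisms with $M\to+\infty$, so that $K\to+\infty$. Since $L_-\sim e^{-M/2}$, we must show that $\limsup\sqrt KL_-/L\leq1$. We may assume that $\sqrt KL_-/L$ has a limit $\gamma\in[0,+\infty]$.

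Choose points $p$ with $\sqrt K\,v(p)\to1$. By \eqref{eq harnack}, the inverse of the natural coordinates centered at $p$ extends to discs whose radii tend to infinity. Along a subsequence, $\sqrt Ku$ and $\sqrt Kv$ converge locally uniformly to a positive function $U$ on $\R^2$ with $\Delta U=U$ and $U(0)=1$. Every such function has the form
$$U(x,y)=\int e^{x\cos\theta+y\sin\theta}\,d\nu(\theta)$$
for a probability measure $\nu$ on the circle (\cite{CL}).

Fix $\epsilon$ and $W$ as in Lemma \ref{lemma rectangle}, and fix $h>1$. Far enough along the sequence, Lemma \ref{lemma propagate} applies to the rectangle of size $(W,h)$ centered at $p$. Multiplying by $\sqrt K$ and passing to the limit, we obtain
$$(1-\epsilon)\gamma\leq\int\frac{\sinh(W\cos\theta)}{W\cos\theta}\cdot\frac{\sinh(h\sin\theta)}{e\sinh(h-1)\sin\theta}\,d\nu(\theta)~.$$
As $h\to+\infty$, the integrand stays bounded. It tends to $1$ for $\theta=\pm\pi/2$ and to $0$ otherwise. Thus $(1-\epsilon)\gamma\leq\nu(\{\pm\pi/2\})\leq1$. Since $\epsilon$ is arbitrary, $\gamma\leq1$.
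\end{proof}

\section{Homeomorphisms of small cross-ratio norm}\label{sec small}

\subsection*{Linearization}

Identify $\Sigma$ conformally with the unit disc $\D$, and use the frame along the coordinate axes. Then $\pi_j$ has Beltrami coefficient $(-1)^j\mu$. Put
$$\gamma_n=\int_0^1t^n(1-t)^2dt=\frac2{(n+1)(n+2)(n+3)}~.$$

\begin{lemma}\label{lemma linear}
Consider a sequence of homeomorphisms with $0<\Lambda\to0$, together with conformal identifications of $\Sigma$ with $\D$. Along a subsequence, $\mu/\Lambda$ converges locally uniformly to $(1-|z|^2)^2\overline{\beta(z)}$, for a holomorphic function $\beta=\sum\beta_nz^n$, and
$$\liminf\frac M{\log K}\geq\max|S|~,$$
where $S$ is a continuous function with Fourier series $4\re\sum_{4\mid n}i\gamma_n\beta_ne^{i(n+2)\theta}$.
\end{lemma}
\begin{proof}
The Schwarz lemma of Ahlfors and Yau \cite{Y2} gives $g_\D\leq g\leq(1-\Lambda^2)^{-1}g_\D$, where $g_\D$ is the Poincar\'e metric. The product of $\bar\mu$ with the density of $g$ is holomorphic. The convergence thus follows from Montel's theorem.

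Normalize $\pi_1$ and $\pi_2$ by M\"obius transformations so that they fix three boundary points. By the Ahlfors--Bers variational formula \cite{AB} and bounded convergence,
$$\pi_j=\mathrm{id}+(-1)^j\Lambda G+o(\Lambda)\quad\text{uniformly on }\overline\D~.$$
Here $G$ is continuous, $\bar\partial G=(1-|z|^2)^2\bar\beta$, and $G(e^{i\theta})=ie^{i\theta}V(\theta)$ with $V$ real. In the angular coordinate, $\ph=\pi_2\circ\pi_1^{-1}$ is therefore $\theta+2\Lambda V(\theta)+o(\Lambda)$. For the symmetric quadruple $Q_\theta=e^{i\theta}(1,i,-1,-i)$, differentiating the cross-ratio gives
$$\bigl|\log|cr(\ph(Q_\theta))|\bigr|=4\Lambda|S(\theta)|+o(\Lambda)~,\qquad S(\theta)=\frac12\sum_{m=0}^3(-1)^mV\Bigl(\theta+\frac{m\pi}2\Bigr)~.$$
Since $\log K\sim4\Lambda$, the inequality follows. Finally, Green's formula applied to $z^nG$ gives
$$\frac i2\int_0^{2\pi}Ve^{i(n+2)\theta}d\theta=\iint_\D z^n(1-|z|^2)^2\bar\beta=\pi\gamma_n\bar\beta_n\qquad(n\geq0)~.$$
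So the coefficient of $e^{i(n+2)\theta}$ in $V$ is $i\gamma_n\beta_n$. Passing from $V$ to $S$ doubles the modes congruent to $2$ modulo $4$ and removes the others.
\end{proof}

\subsection*{Comparison when $\ncr\ph\to0$}

\begin{proof}[Proof of Theorem \ref{thm small}]
Take a sequence with $M\to0$ along which $\mathcal R$ tends to its limit superior. Then $\Lambda\to0$ by Theorem \ref{thm explicit}. Choose the identifications with $\D$ so that $\lambda(0)/\Lambda\to1$. In Lemma \ref{lemma linear} we then have $|\beta_0|=1$, so for some $\theta_0$,
$$\frac{4\pi}3=\int_0^{2\pi}S(\theta)\cos(2\theta-\theta_0)\,d\theta\leq4\max|S|~.$$
Hence $\limsup\mathcal R\leq3/\pi$. On the other hand, Theorem \ref{thm power} and \eqref{eq K power} give
$$\lim_{\alpha\to1}\mathcal R(\psi_\alpha)=\frac1{L\coth L}=\frac1{\sqrt2\,L}~.$$

For the limit inferior, let $\beta(z)=-i(1+3z^4)/(1-z^4)^2$, so that $i\beta_{4m}=4m+1$. We have
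$$(1-|z|^2)^2|\beta(z)|\leq\frac{1+3|z|^4}{(1+|z|^2)^2}\leq1~,$$
with equality at $0$. By Wan's theorem \cite{Wa}, every holomorphic quadratic differential of bounded hyperbolic norm is the Hopf differential of a quasiconformal harmonic diffeomorphism $\D\to\Hyp^2$. Let $\pi_j$ correspond to $(-1)^jt\beta\,dz^2$, for $t>0$. Then $\pi_2\circ\pi_1^{-1}$ is minimal Lagrangian (\cite{BS}), $g$ is conformal on $\D$, and $g(B\cdot,\cdot)=t\re(\beta\,dz^2)$.

Since $g\geq g_\D$, we have $\Lambda\to0$ as $t\to0$, and the limit in Lemma \ref{lemma linear} is this function $\beta$. The Fourier series of $S$ converges absolutely, and
$$S(0)=\sum_{m\geq0}\frac8{(4m+2)(4m+3)}=8\int_0^1\frac{r\,dr}{(1+r)(1+r^2)}=\pi-2\log2~.$$
Thus $\liminf\mathcal R\leq1/(\pi-2\log2)$.
\end{proof}

\section{Conclusions}\label{sec concl}

\begin{proof}[Proof of Corollary \ref{cor optimal}]
By Theorem \ref{thm large},
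$$\sup_{\ncr\ph=M}\log K(f_\ph)=M+2\log L+o(1)\qquad\text{as }M\to+\infty~.$$
So the limit superior of $\mathcal R$ at infinity is $1$, and no constant smaller than $1$ is admissible in \eqref{eq intro}. The constant $9/2$ is admissible by Theorem \ref{thm explicit}. Since $L<1$, we have $\log K(f_\ph)\leq\ncr\ph$ when $\ncr\ph$ is large. Since $3/\pi<1$, Theorem \ref{thm small} gives the same inequality when $\ncr\ph$ is small.
\end{proof}

It remains open whether $K(f_\ph)\leq e^{\ncr\ph}$ holds for every quasisymmetric $\ph$. By Theorem \ref{thm explicit} it holds up to the factor $e^5$, and by Corollary \ref{cor optimal} the cross-ratio norms of any counterexamples lie in a compact subinterval of $(0,+\infty)$. The exact values of the two limits in Theorem \ref{thm small} are also unknown.

\end{document}
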